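\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{\mathbb C}\def\RR{\mathbb R}\def\HH{\mathbb H}
\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fp{\mathfrak p}
\def\fa{\mathfrak a}\def\fz{\mathfrak z}\def\fe{\mathfrak e}
\def\fm{\mathfrak m}
\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}\def\fsu{\mathfrak{su}}
\def\Ab{\mathrm{Ab}}\def\Hom{\mathrm{Hom}}\def\ad{\mathrm{ad}}
\def\ot{\otimes}\def\op{\oplus}\def\we{\wedge}
\def\bx{\bar x}\def\by{\bar y}\def\bz{\bar z}
\def\la{\langle}\def\ra{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Symmetric pairs and their smooth varieties of reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iliev and Manivel proved that the varieties of reductions of the four Severi
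varieties are smooth linear sections of Grassmannians. We determine the exact
range of both properties among all symmetric pairs. Apart from projective
spaces, exactly six varieties of reductions of irreducible pairs are smooth,
and all the others remain singular after normalization. The linear sections
are those of the pairs of rank one, of the pairs of rank two with reduced root
system, and of five pairs of higher rank. In particular, the variety of polar
simplices of a quadric in $n$ variables is a linear section if and only if
$n\le 6$. For $n=5$ its degree is $710\,428$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary: reductions in Jordan algebras}
Consider the complex Jordan algebra of Hermitian matrices of order three over a
composition algebra of dimension $a=1,2,4,8$. A decomposition of the identity
into three matrices of rank one determines a pencil of traceless matrices. The
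closure $Y_a$ of the set of these pencils in $G(2,3a+2)$ is the {\it variety of
reductions}. The main theorem of Iliev and Manivel \cite{IM1} says that $Y_a$
is a linear section of the Grassmannian, and that it is smooth although the
section is not transverse for $a>1$. They deduce that $Y_a$ is a Fano manifold
of index $a+1$ which compactifies $\CC^{3a}$. Our purpose is to find how far
this theorem extends.

\subsection{Reductions for symmetric pairs}
The natural setting for this question was introduced by Le Barbier Gr\"unewald
\cite{LB}, with the aim of producing Fano compactifications of affine spaces.
Let $\fg=\fk\op\fp$ be the decomposition of a complex semisimple Lie algebra
under an involution $\theta$. A {\it Cartan subspace} is a maximal abelian
subspace of $\fp$ made of semisimple elements. Its dimension $r$ is the rank of
the symmetric pair. The variety of reductions
$$Y\subset G(r,\fp)$$
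is the closure of the set of Cartan subspaces. It is contained in the scheme
$\Ab$ of abelian subspaces, which is the section of $G(r,\fp)$ by the kernel of
the map $\we^r\fp\to\fk\ot\we^{r-2}\fp$ induced by the bracket.

We name a pair after the real form of $\fg$ whose Cartan involution is
$\theta$; all our varieties are nevertheless complex. Thus $\fsl_n(\RR)$,
$\fsl_n(\CC)$, $\fsl_n(\HH)$ and $\fso(p,q)$ stand for
$$(\fsl_n,\fso_n),\quad (\fsl_n\op\fsl_n,\fsl_n),\quad(\fsl_{2n},\fsp_{2n}),
\quad (\fso_{p+q},\fso_p\op\fso_q).$$
The variety of reductions of a product is the product of those of the factors.
It is therefore enough to study the {\it irreducible} pairs, which correspond
to the non compact simple real Lie algebras. The varieties $Y_a$ come from
$\fsl_3(\RR)$, $\fsl_3(\CC)$, $\fsl_3(\HH)$ and $\fe_{6(-26)}$.

Two series have been studied in detail. For $\fsl_n(\RR)$, the variety $Y$ is
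the Grassmannian model of the variety of polar simplices of a quadric. It is
singular for $n\ge 6$, and a smooth Fano variety of index two for $n\le 5$, by
the work of Ranestad and Schreyer \cite{RS}, corrected and completed by
Jelisiejew, Ranestad and Schreyer \cite{JRS}. In \cite{JRS}, where $Y$ appears
as $\mathrm{VPS}^{\mathrm{sbl}}_G$ for $n\le 13$, it is shown by computer to be
a linear section for $n=4$. The same question for larger $n$, and the degree
for $n=5$, are left open there. For $\fsl_n(\CC)$, the variety $Y$ is singular
when $n\ge 4$, and equal to $\Ab$ as a set when $n\le 4$ \cite{IM2}, but not
when $n\ge 5$ \cite{Le,LM}.

Beyond these series, Saito \cite{Sa} proved that $Y$ and the set $\Ab$ have the
same linear span for every complex simple Lie algebra. Le Barbier Gr\"unewald
\cite{LB} showed that $Y\ne\Ab$ in large rank, and reports that $Y$ is singular
for $\fsp_4(\CC)$ and $\fg_2(\CC)$.

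\subsection{Results and plan of the paper}
We obtain two complete classifications. Let $\tilde Y$ be the normalization of
$Y$.

\begin{theo}\label{A}
For an irreducible symmetric pair, the following are equivalent:
\begin{enumerate}
\item the scheme $\Ab$ is smooth and equal to $Y$;
\item $Y$ is smooth;
\item $\tilde Y$ is smooth;
\item the pair has rank one, or is one of
$$\fsl_3(\RR),\quad \fsl_3(\CC),\quad \fsl_3(\HH),\quad \fe_{6(-26)},\quad
\fsl_4(\RR),\quad \fsl_5(\RR).$$
\end{enumerate}
\end{theo}

\begin{theo}\label{B}
For an irreducible symmetric pair, the following are equivalent:
\begin{enumerate}
\item $Y=\Ab$ as sets;
\item $Y$ is the set-theoretic intersection of $G(r,\fp)$ with some linear
subspace of $\PP(\we^r\fp)$;
\item the pair has rank one, or has rank two and a reduced restricted root
system, or is one of
$$\fsl_4(\RR),\quad \fsl_5(\RR),\quad \fsl_6(\RR),\quad \fsl_4(\CC),\quad
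\fso(4,4).$$
\end{enumerate}
\end{theo}

Section 2 contains general facts, and a computation of the tangent spaces of
$\Ab$ for symmetric matrices of order four and five. It gives in particular a
proof by hand of the smoothness theorem of \cite{JRS}.

In Section 3 we prove Theorem \ref{B}. The main positive cases are
$\fsl_6(\RR)$ and $\fso(4,4)$ (Propositions \ref{six} and \ref{d4}), and the
second one uses triality. For each pair outside the list we find a line of the
Grassmannian which meets $Y$ twice without being contained in it.

In Section 4 we prove Theorem \ref{A}. The smoothness of $\tilde Y$ passes to
the fixed subalgebra of any involution which fixes a Cartan subspace (Lemma
\ref{invol}). This reduces the whole classification to five minimal singular
pairs.

The last section is devoted to the tenfold of $\fsl_5(\RR)$. We compute its
Betti numbers and its degree (Theorem \ref{C}).

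\section{Reductions and abelian subspaces}

\subsection{General facts}\label{gen}
Let $K$ be the connected subgroup of the adjoint group of $\fg$ with Lie algebra
$\fk$. We use the following results of Kostant and Rallis \cite{KR}. The Cartan
subspaces form a single $K$-orbit, of dimension $\dim\fp-r$. An element
$x\in\fp$ is semisimple if and only if its $K$-orbit is closed. It is called
{\it regular} if its centralizer $\fp^x$ has dimension $r$, which is the case
if $x$ is regular in $\fg$. The regular semisimple elements form a dense open
subset of $\fp$, and they satisfy $\fp=\fp^x\op[\fk,x]$. As observed in
\cite{LB}, it follows that $Y$ is an irreducible component of $\Ab$, and that
$\fp^x\in Y$ for every regular $x$.

A one-parameter subgroup $\lambda$ of $K$ defines a grading
$\fp=\bigoplus\fp_j$. The {\it initial space} of $U\subset\fp$ is the span of
the components of highest weight of its elements. It is the limit of
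$\lambda(t)U$ as $t\to\infty$, so it belongs to $Y$ if $U$ does.

A {\it Levi subpair} is the derived algebra of the centralizer of a nonzero
semisimple element of $\fp$. Up to conjugacy, these are given by the proper
subdiagrams of the diagram of the restricted root system. Let
$\fg'\subset\fg$ be either a Levi subpair, or a $\theta$-stable semisimple
subalgebra whose pair has rank $r$. In both cases there is a subspace
$\fz\subset\fp$ commuting with $\fg'$, such that
\begin{equation}\label{emb}
U'\longmapsto U'\op\fz
\end{equation}
sends Cartan subspaces to Cartan subspaces. This map embeds the variety of
reductions $Y'$ of $\fg'$ in $Y$. Centers and compact factors have no effect on
varieties of reductions, and we will ignore them.

We need two consequences of the classification \cite[Chapter X]{He}. An
irreducible pair of rank at least two, with restricted root system of type $A$,
$D$ or $E$, is split, or complex, or $\fsl_n(\HH)$, or $\fe_{6(-26)}$. The
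irreducible pairs of rank two which are not of type $A_2$ are:
\begin{equation}\label{ranktwo}
\begin{array}{ll}
B_2: & \fso(2,q)\ (q\ge 3),\quad \fsp(2,2),\quad \fso_5(\CC),\\
G_2: & \fg_{2(2)},\quad \fg_2(\CC),\\
BC_2: & \fsu(2,q),\ \fsp(2,q)\ (q\ge 3),\quad \fso^*(10),\quad \fe_{6(-14)}.
\end{array}
\end{equation}

The next lemma follows from the algebraicity of reductions, proved in
\cite{LB}. We include a short argument.

\begin{lemm}\label{jordan}
If $U\in Y$ and $x\in U$, the semisimple part $x_s$ belongs to $U$.
\end{lemm}

\begin{proof}
Let $\pi:\mathrm{End}(\fg)\to\fg$ be a $\fg$-equivariant left inverse of $\ad$,
and let $q_k(x)$ be the component of $\pi(\ad(x)^k)$ in $\fp$. If $x$ lies in a
Cartan subspace $\fa$, then $q_k(x)$ commutes with $\fa$, hence belongs to it.
The closed condition $q_k(U)\subset U$ therefore holds on all of $Y$. Since
$\ad(x_s)$ is a polynomial in $\ad(x)$, the element $x_s$ is a linear
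combination of the $q_k(x)$.
\end{proof}

\subsection{Symmetric matrices of order four and five}\label{sym}
For $\fsl_n(\RR)$ we have $\fk=\we^2V$ and $\fp=S^2V/\CC I$, where $V$ is a non
degenerate quadratic space of dimension $n$. We write the elements of $S^2V$ as
quadratic polynomials in vectors of $V$. If $\partial_v$ is the derivation such
that $\partial_vw=(v,w)$, then $f\in S^2V$ is the symmetric operator
$v\mapsto\partial_vf$, and
$$[f,g]=\sum_i\partial_{e_i}f\we\partial_{e_i^*}g$$
for dual bases $e_i,e_i^*$. The letters $x,\bx$ and $y,\by$ denote mutually
orthogonal hyperbolic pairs. For $n=5$ we complete them into a basis by an
orthogonal unit vector $z$. Subscripts denote the usual partial derivatives.

\begin{prop}\label{five}
For $\fsl_n(\RR)$ with $n\le5$, the scheme $\Ab$ is smooth and equal to $Y$,
and $\fp$ has no abelian subspace of dimension $n$.
\end{prop}

\begin{proof}
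The first assertion is trivial for $n=2$ and classical for $n=3$ (see
\cite{IM1}), so let $n=4$ or $5$. Inspecting the weights of $\fp$, we see that
up to $O(V)$ there are two subspaces of dimension $n-1$ stable under a Borel
subgroup:
$$\begin{array}{lll}
n=4: & U_1=\la x^2,xy,y^2\ra, & U_2=\la x^2,xy,x\by\ra,\\
n=5: & U_1=\la x^2,xy,y^2,xz\ra, & U_2=\la x^2,xy,x\by,xz\ra.
\end{array}$$
They belong to $Y$. Indeed, the centralizer of a regular nilpotent element is
$$\la x\by+\tfrac12y^2,\,xy,\,x^2\ra,\qquad\text{respectively}\qquad
\la x\by+yz,\,xz+\tfrac12y^2,\,xy,\,x^2\ra.$$
Its initial space is $U_2$ for the subgroup which rescales $x,\bx$. For the
subgroup which rescales $y,\by$, it is $U_1$ with $x$ and $y$ exchanged.

By Borel's fixed point theorem, applied to the singular locus of $\Ab$ and to
its connected components, it suffices to show that
$\dim T_{U_i}\Ab\le\binom n2$. The tangent space at $U$ consists of the maps
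$\phi:U\to\fp/U$ such that $[u,\phi(u')]=[u',\phi(u)]$ for all $u,u'\in U$.

\medskip\noindent{\sl a. The point $U_2$.}
Let $W=\la x,\bx\ra^\perp$, so that $U_2=\CC x^2\op xW$. Represent
$A=\phi(x^2)$ and $G^w=\phi(xw)$ by polynomials not involving $x$. The
equations are
\begin{gather*}
2x\we G^w_{\bx}=w\we A_{\bx}+x\we\partial_wA,\\
w\we G^{w'}_{\bx}+x\we\partial_wG^{w'}=w'\we G^{w}_{\bx}+x\we\partial_{w'}G^{w}.
\end{gather*}
The terms containing $x$ say that $G^w=\partial_wF$ and $A=2F_{\bx}$ for a cubic
$F\in S^3(W\op\CC\bx)$. The remaining terms of the first equation give
$w\we F_{\bx\bx}=0$ for all $w$, so $F=F_3+\bx F_2$ with $F_i\in S^iW$. Those
of the second say that the symmetric operator $F_2$ acts by zero on $\we^2W$,
as a derivation. For $n=4$ this means that $F_2$ is traceless, and we get $4+2$
parameters. For $n=5$ it means that $F_2=0$, and we get $10$ parameters.

\medskip\noindent{\sl b. The point $U_1$.}
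Let $A,B,C$ be the images of $x^2,xy,y^2$ under $\phi$, and for $n=5$ let $D$
be that of $xz$. The equations are
\begin{equation}\label{E1}
\begin{aligned}
2x\we B_{\bx}&=y\we A_{\bx}+x\we A_{\by},\\
x\we C_{\bx}&=y\we A_{\by},\\
2y\we B_{\by}&=y\we C_{\bx}+x\we C_{\by},
\end{aligned}
\end{equation}
together with, for $n=5$,
\begin{equation}\label{E2}
\begin{aligned}
2x\we D_{\bx}&=z\we A_{\bx}+x\we A_z,\\
y\we D_{\bx}+x\we D_{\by}&=z\we B_{\bx}+x\we B_z,\\
2y\we D_{\by}&=z\we C_{\bx}+x\we C_z.
\end{aligned}
\end{equation}
Give weight $1$ to $L=\la x,y\ra$, weight $0$ to $z$, and weight $-1$ to
$\bar L=\la\bx,\by\ra$. We may suppose that $\phi$ lowers the weight by a fixed
integer $k$. If $k\ge3$, the six derivatives in (\ref{E1}) involve neither $x$
nor $y$, so (\ref{E1}) forces them to vanish. Thus $A=B=C=0$, and then $D=0$ by
(\ref{E2}).

For $n=4$ only $k=2$ remains. Then $A,B,C\in L\bar L/\CC I$ depend on nine
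parameters. The equations (\ref{E1}) determine the coefficient of $y\bx$ in $B$
and those of $y\bx,y\by$ in $C$, which leaves six.

For $n=5$ we choose representatives without the monomial $z^2$. If $k=0$, then
$A=B=C=0$ and $D\in\CC yz$, which gives one parameter. If $k=1$, then
$A,B,C\in\CC yz$ are determined by $D\in L\bar L$ through (\ref{E2}), which
gives four. If $k=2$, then $D\in z\bar L$ and $A,B,C\in L\bar L$. Here
(\ref{E2}) determines $A_{\bx},B_{\bx},C_{\bx}$ from $D$. The first two
equations of (\ref{E1}) then determine $A_{\by}$, and the third is one relation
on $B_{\by},C_{\by}\in L$. This gives $2+3$ parameters, hence ten in all.

\medskip\noindent{\sl c. Larger abelian subspaces.}
By (\ref{emb}) we may assume that $n=5$. If there were an abelian subspace of
dimension five, there would be a Borel-stable one, which would contain $U_1$ or
$U_2$. Let $g$ commute with $U_i$. From $[x^2,g]=0$ we get $g_{\bx}=0$, after
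subtracting a multiple of $I$. For $i=1$ the other conditions give $g_{\by}=0$
and $g_z\in\CC x$. For $i=2$ they give $\partial_wg\in\CC x$ for all $w\in W$.
In both cases $g\in U_i$.
\end{proof}

\begin{coro}\label{levi}
Consider one of the pairs $\fsl_5(\RR)$, $\fsl_6(\RR)$, $\fso(4,4)$. Let
$U\in\Ab$ commute with a semisimple element $s\in\fp$, $s\neq 0$. Write
$\fp^s=\fz\op\bigoplus\fp^{(i)}$ according to the center and the simple factors
of $\fg^s$. Then $U=\fz\op\bigoplus U^{(i)}$, where $U^{(i)}$ belongs to the
variety of reductions of the $i$-th factor. In particular, every point of $\Ab$
which contains a non nilpotent element belongs to $Y$.
\end{coro}

\begin{proof}
All the factors are of the form $\fsl_m(\RR)$ with $m\le5$. By Proposition
\ref{five}, the dimension of the projection $U^{(i)}$ of $U$ is at most the rank
of the $i$-th factor. These ranks and $\dim\fz$ add up to $r$, so equality
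holds everywhere, and we apply Proposition \ref{five} again. For the last
assertion, take for $s$ the semisimple part of the given element.
\end{proof}

\section{Which varieties of reductions are linear sections}

We prove Theorem \ref{B}. The implication $(1)\Rightarrow(2)$ is clear. We first
establish $(3)\Rightarrow(1)$, and then $(2)\Rightarrow(3)$ in {\bf\ref{neg}}.

\subsection{Small rank}
In rank one, $Y=\Ab=\PP\fp$. In rank two, $\Ab$ is the image of an open subset
of the commuting variety $\{(u,v)\in\fp\times\fp:[u,v]=0\}$. This variety is
known to be irreducible for all pairs of type $A_2$, $B_2$ and $G_2$, by the work
of Richardson, Panyushev, Sabourin, Yu and Yakimova \cite{Ri,P1,P2,SY,PY}; see
\cite[\S4.2 and Table 3]{Bu} for the complete list. So $\Ab=Y$ as sets for
these pairs. The same holds for $\fsl_4(\CC)$ by \cite{IM2}, and for
$\fsl_4(\RR)$ and $\fsl_5(\RR)$ by Proposition \ref{five}. Two pairs remain.

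\subsection{Symmetric matrices of order six}

\begin{prop}\label{six}
For $\fsl_6(\RR)$, every abelian subspace $U\subset\fp$ of dimension five
belongs to $Y$.
\end{prop}

\begin{proof}
By Corollary \ref{levi} we may assume that $U$ consists of nilpotent operators.
Their common kernel $L\subset V$ is nonzero, and $UV=L^\perp$. If $L$ contained
a non isotropic vector, then $U$ would be an abelian subspace for
$\fsl_5(\RR)$, against Proposition \ref{five}. So $L$ is isotropic, and
$U\subset S^2(L^\perp)$.

\medskip\noindent{\sl a. $\dim L=1$.}
Here we use the relation with Gorenstein algebras found in \cite{RS,JRS}. Let
$R$ be the unital algebra generated by $U$. It is commutative and local, and
$V$ is a cyclic $R$-module by Nakayama's lemma. Hence $V\simeq R=\CC I\op U$,
and the quadratic form reads $(b,b')=\ell(bb')$ for a linear form $\ell$.
Commutative algebras of dimension at most seven are smoothable \cite{CEVV}. So
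the product of $R$ is the limit, as $t\to 0$, of products $\cdot_t$ isomorphic
to that of $\CC^6$. For small $t$, the form $\ell(b\cdot_tb')$ is carried to
the original one by a linear automorphism which tends to the identity. This
automorphism transforms the traceless multiplication operators of $\cdot_t$
into a Cartan subspace, and these Cartan subspaces tend to $U$.

\medskip\noindent{\sl b. $\dim L=2$.}
Write $L^\perp=L\op E$, with $E$ a non degenerate plane. Then
$U\subset S^2L\op LE\op S^2E$, and $S^2L$ commutes with this whole space.

Suppose first that $U$ projects to zero in $S^2E$. On $LE$ the bracket
$[le,l'e']=(e,e')\,l\we l'$ is a symplectic form. So $U=S^2L\op\bar U$ for a
Lagrangian plane $\bar U$, which we may assume general. It is then spanned by
two tensors $xe_1,ye_2$, where $x,y$ is a basis of $L$ and $e_1,e_2$ an
orthonormal basis of $E$. Thus $U$ is the member $t=0$ of the family
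$$\la x^2,\ xy,\ xe_1,\ \tfrac12y^2+t\,xe_2,\ ye_2+t\,x\by\ra.$$
These spaces are abelian, and for $t\ne0$ their common kernel is $\CC x$. By
{\sl a}, $U\in Y$.

Otherwise the projection of $U$ is a nonzero space of nilpotent symmetric
operators of $E$. So it is $\CC z^2$, for a hyperbolic basis $z,\bz$ of $E$.
Modulo $S^2L$, the space $U$ contains an element $f=\frac12z^2+x\bz+lz$ with
$x,l\in L$. Replacing $z$ by $z+l$, we may assume that $l=0$. For $l',l''\in L$
we have
$$[f,l'\bz+l''z]=z\we l'+x\we l''.$$
Hence the elements of $U\cap(S^2L\op LE)$ satisfy $l'=0$ and $x\we l''=0$. We
have $x\ne0$, since otherwise $z$ would lie in the common kernel. By
dimension, $U=S^2L\op\la xz,f\ra$. This is the member $t=0$ of the family
$$\la x^2,\ xy,\ xz,\ \tfrac12y^2+t\,x\by,\ \tfrac12z^2+x\bz\ra$$
of abelian subspaces, and we conclude as before.

\medskip\noindent{\sl c. $\dim L=3$.}
Now $U$ is a hyperplane of $S^2L$, with $L=\la x,y,z\ra$. Give weight one to
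$L$. The centralizer of the regular nilpotent element $x\by+y\bz+\frac12z^2$
has initial space
$$\la z^2,\ yz,\ xz+\tfrac12y^2,\ xy,\ x^2\ra.$$
This hyperplane is apolar to a smooth conic, so its $GL(L)$-orbit is dense
among all hyperplanes.
\end{proof}

\subsection{Triality and the pair $\fso(4,4)$}
For this pair
$$\fk=\fsl(A_1)\op\cdots\op\fsl(A_4),\qquad \fp=A_1\ot A_2\ot A_3\ot A_4,$$
where each $A_i$ is a plane with a symplectic form $\omega$. Up to a nonzero
constant, the component of $[\ot p_i,\ot q_i]$ in $\fsl(A_k)=S^2A_k$ is
$\prod_{i\ne k}\omega(p_i,q_i)\,p_kq_k$. The permutations of the four factors
preserve commutation and closed $K$-orbits, hence they preserve $Y$.

We write $A_i=\la1,x_i\ra$. Then $\fp$ is the space of polynomials of degree at
most one in each $x_i$, and $K$ contains the translations of the variables.
There are two convenient families of Cartan subspaces. First, if $\fp=V\ot W$
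with $V=A_1\ot A_4$ and $W=A_2\ot A_3$, we have the spaces
$\la e_i\ot f_i\ra$ defined by orthogonal bases of $V$ and $W$. Second, we have
the spaces
\begin{equation}\label{cartan}
\fa_c=\la g_1,g_2,g_3,g_4\ra,\qquad g_i=x_i+c_i\prod_{j\ne i}x_j,\quad c_i\ne0.
\end{equation}
Indeed, the monomials are root vectors of $\fg=\fso_8$ for the diagonal torus
of $K$, and the $g_i$ are semisimple elements of four commuting copies of
$\fsl_2$.

\begin{prop}\label{d4}
For $\fso(4,4)$, every abelian subspace $U\subset\fp$ of dimension four belongs
to $Y$.
\end{prop}

\begin{proof}
Again we may assume that $U$ consists of nilpotent elements. We claim that a
basis of $U$ is an unstable point of $\fp^4$. Let $(u_i)$ be a point of minimal
norm in the closure of its $K$-orbit. The $u_i$ are commuting nilpotent
matrices of order eight. The Hermitian matrix $\sum[u_i,u_i^*]$ lies in $\fk$,
so it vanishes by minimality. Hence the $u_i$ and the $u_i^*$ have the same
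common kernel. Its Hermitian orthogonal is stable under the $u_i$ and contains
no common null vector, so it is zero. This proves the claim.

By the Hilbert--Mumford criterion, $U$ lies in the positive part of $\fp$ for
some one-parameter subgroup. After conjugating, perturbing this subgroup and
permuting the factors, we may assume that $\prod_{i\in J}x_i$ has the nonzero
weight $\sum_{i\notin J}\lambda_i-\sum_{i\in J}\lambda_i$, where
$0<\lambda_1<\cdots<\lambda_4$. The monomials of positive weight are
$1,x_1,x_2,x_3,x_1x_2,x_1x_3$, together with one of the pairs
$$\{x_2x_3,\ x_1x_2x_3\},\qquad\{x_4,\ x_1x_4\},\qquad\{x_4,\ x_2x_3\}.$$
We treat the three cases in this order.

\medskip\noindent{\sl a. $U\subset A_1\ot A_2\ot A_3=A_1\ot W$.}
The bracket is a symplectic form on this space and $U$ is Lagrangian, so we
may assume that $U$ is a general Lagrangian subspace. Consider
$\la l_i\ot f_i\ra$, where $l_1,\dots,l_4\in A_1$ are pairwise independent and
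$f_1,\dots,f_4$ is a basis of $W$. This space is Lagrangian exactly when the
basis is orthogonal. It meets the Segre variety $\PP^1\times\PP^3$, which has
degree four, in exactly four points, hence transversally. Therefore the general
Lagrangian subspace is of this form.

Four distinct points of a conic satisfy a linear relation with nonzero
coefficients. So we can rescale the $l_i$ in such a way that $\sum l_i^2=0$.
The surjection $\CC^4\to A_1$ which they define then has an isotropic kernel.
By Witt's theorem, the $l_i$ are the constant terms of an orthonormal basis
$e_i$ of $V=A_1\op A_1x_4$. Thus $U$ is an initial space of the Cartan subspace
$\la e_i\ot f_i\ra$.

\medskip\noindent{\sl b. $U\subset A_1\op A_1x_2\op A_1x_3\op A_1x_4$.}
The first summand commutes with the whole space. Let $\bar U$ be the image of
$U$ modulo this summand, and let $M_i=(\xi_i,\eta_i):\bar U\to A_1$ be the
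coefficient of $x_i$, for $i=2,3,4$. The commutation relations read
\begin{equation}\label{orth}
\xi_i\we\eta_j+\xi_j\we\eta_i=0\qquad(i\ne j).
\end{equation}

Suppose that $\dim\bar U\ge3$. If some $M_i$ had rank two, Cartan's lemma would
put all six linear forms in $\la\xi_i,\eta_i\ra$, which is impossible. So the
$M_i$ have rank one and factor through three independent linear forms. By
(\ref{orth}) they have the same image. Up to $SL(A_1)$, the space $U$ is
therefore a hyperplane of $\la1,x_1,x_2,x_3,x_4\ra$. The general such
hyperplane is a translate of $\la x_1,x_2,x_3,x_4\ra$, which is the limit of
$\fa_c$ as $c\to0$.

Otherwise $\dim\bar U=2$ and $U=A_1\op\bar U$. The $M_i$ are then matrices of
order two, and (\ref{orth}) says that they are pairwise orthogonal for the
quadratic form $\det$. Every component of the variety of such triples has
dimension at least $12-3=9$. The triples with $M_2=0$ depend on $7$ parameters,
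and those with $M_2$ of rank one on $3+5=8$ parameters. So we may assume that
all the $M_i$ are invertible. Now $SO_4$ is transitive on orthonormal triples,
and the diagonal torus of $K$ rescales the three matrices independently. Hence
the corresponding spaces $U$ form a single $K$-orbit, and it is enough to find
one of them in $Y$.

In (\ref{cartan}), replace $x_i$ by $x_i+1$ for $i=2,3,4$, and take the initial
space formed by the terms of lowest degree in these three variables. The term
of degree zero of $\sum t_ig_i$ is
$$(c_1t_1+t_2+t_3+t_4)+(t_1+c_2t_2+c_3t_3+c_4t_4)x_1.$$
If $c_2,c_3,c_4$ are distinct, it vanishes on a plane, on which $(t_1,t_i)$ are
coordinates for each $i\geq 2$. On this plane the coefficient of $x_i$ is
$$M_i(t)=(c_1t_1+t_i)-(t_1+c_it_i)x_1.$$
This map is invertible when $c_1c_i\ne1$. So for general $c$ the initial space
lies in the required orbit.

\medskip\noindent{\sl c. $U\subset\la1,x_1,x_2,x_3,x_4,x_1x_2,x_1x_3,x_2x_3\ra$.}
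These are positive root vectors for the regular coweight $\lambda=(1,1,1,2)$.
The last four have weight one, so they correspond to the simple roots of $\fg$.
If some element of $U$ has nonzero coefficients on all four, it is a regular
nilpotent element, and $U$ is its centralizer. Otherwise one of these
coefficients vanishes on all of $U$. If it is that of $x_4$, we are in case
{\sl a}. If not, we are in case {\sl b} after a permutation.
\end{proof}

\subsection{The other pairs do not give linear sections}\label{neg}
Call a pair {\it obstructed} if some line of $G(r,\fp)$ contains two points of
$Y$, and also a subspace which is not stable under Jordan decomposition. By
Lemma \ref{jordan}, the variety $Y$ is then not a linear section. The use of non
algebraic subspaces to distinguish $Y$ from $\Ab$ comes from \cite{LB}. If a
subpair as in (\ref{emb}) is obstructed, then so is the ambient pair.

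\begin{prop}\label{eight}
The eight pairs $\fg$ in the following table are obstructed.
{\small
$$\begin{array}{c|cccccccc}
\fg&\fsu(2,3)&\fsp_6(\RR)&\fso(3,4)&\fso(5,5)&\fso_8(\CC)
&\fsl_7(\RR)&\fsl_5(\CC)&\fsl_4(\HH)\\ \hline
\fg'&\fsu(1,2)&\fsp_4(\RR)&\fso(2,3)&\fso(4,4)&\fso_6(\CC)
&\fsl_6(\RR)&\fsl_4(\CC)&\fsl_3(\HH)
\end{array}$$}
\end{prop}

\begin{proof}
In each column $\fg'$ is a Levi subpair of rank $r-1$, defined by a semisimple
element $s$, and we already know that its abelian subspaces of dimension $r-1$
belong to $Y'$. We will find a point $N\in Y$ contained in $\fp'$ and made of
nilpotent elements. This suffices. Indeed, write $N=H\op\CC\nu$. Then $H\in Y'$,
so $H\op\CC s\in Y$. The line joining these two points of $Y$ contains
$H\op\CC(s+\nu)$, which does not contain $s$.

In the constructions below, $N$ has positive weights for some one-parameter
subgroup, so its elements are nilpotent.

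\medskip\noindent{\sl a. The Hermitian pairs.}
Use the grading $\fp=\fp_1\op\fp_{-1}$ defined by the center of $K$. For
$\fsu(2,3)$ we have $\fp_1=\CC^2\ot\CC^3$. Taking initial spaces of Cartan
subspaces, we see that $Y$ contains $\la e_1\ot f_1,e_2\ot f_2\ra$ whenever
$e_1,e_2$ and $f_1,f_2$ are independent. Letting $e_2$ tend to $e_1$ gives
$N=e_1\ot\la f_1,f_2\ra$. For $\fsp_6(\RR)$ we have $\fp_1=S^2\CC^3$, and $Y$
contains $\la e_1^2,e_2^2,e_3^2\ra$ for every basis. Letting $e_3$ tend to
$e_1+e_2$ gives $N=S^2\la e_1,e_2\ra$.

\medskip\noindent{\sl b. The orthogonal pairs.}
For $\fso(p,q)$, start from the Cartan subspace
$\la e_i\ot f_i\ra\subset\CC^p\ot\CC^q$ defined by orthonormal bases. A general
one-parameter subgroup of $SO_3$ sends three given lines of $\CC^3$, in the
limit, to a single isotropic line.

For $\fso(3,4)$, let the lines of $e_1,e_2,e_3$ tend in this way to $\CC v$. We
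get $N=v\ot\la f_1,f_2,f_3\ra$, and $v$ lies in a non degenerate plane. For
$\fso(5,5)$, let the lines of $e_3,e_4,e_5$ tend to $\CC v$, and those of
$f_1,f_2,f_3$ to $\CC w$. We get
$$N=\la e_1\ot w,\ e_2\ot w,\ v\ot w,\ v\ot f_4,\ v\ot f_5\ra,$$
which lies in the tensor product of two non degenerate hyperplanes.

For $\fso_8(\CC)$, take the diagonal Cartan subalgebra $\fa$ in a hyperbolic
basis $y_i,\by_i$. Let $v'=\sum(y_i+c_i\by_i)$, where the $c_i$ are nonzero with
sum zero. This vector is isotropic, and orthogonal to the non degenerate space
$E=\fa v'=\la y_i-c_i\by_i\ra$ of dimension four. Complete it into a hyperbolic
pair $v,v'$ orthogonal to $E$, and give these vectors the weights $1,-1$. The
initial space of $\fa$ is $N=v\we E\subset\fso(\CC v\op E\op\CC v')$.

\medskip\noindent{\sl c. The Jordan algebras.}
Let $R_n=\CC[t]/(t^n-1)$, with the quadratic form for which $(f,g)$ is the
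constant coefficient of $fg$. We take $V=R_7$ for $\fsl_7(\RR)$, $V=R_5$ for
$\fsl_5(\CC)$, and the symplectic space $V=R_4\ot\CC^2$ for $\fsl_4(\HH)$. The
multiplications by $t,\dots,t^{n-1}$ span a Cartan subspace $\fa$. Choose a
one-parameter subgroup with weight decomposition $V=V_{-1}\op V_0\op V_1$, such
that
$$\begin{array}{lll}
n=7: & V_{-1}=\la t,t^2,t^4\ra, & \fp_2=S^2V_{-1}^*,\\
n=5: & V_{-1}=\la 1,t\ra,\quad V_0=\la t^3\ra,\quad V_1=\la t^2,t^4\ra,
&\fp_2=\Hom(V_{-1},V_1),\\
n=4: & V_{-1}=\la 1\ot u_0,\ t\ot u_1,\ t^2\ot u_2\ra, &\fp_2=\we^2V_{-1}^*.
\end{array}$$
Here the $u_i\in\CC^2$ are pairwise independent. In the first case consider the
sums of two exponents of $V_{-1}$, in the second the differences between an
exponent of $V_1$ and one of $V_{-1}$, and in the third the sums of two distinct
exponents of $V_{-1}$. Each time we obtain every nonzero class modulo $n$
exactly once, and never zero. So $V_{-1}$ is isotropic in the first and third
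cases, and $\fa$ always projects isomorphically to $\fp_2$. Hence $N=\fp_2$
belongs to $Y$. It consists of operators on $V_{-1}\op V_1$, so it lies in
$\fp'$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Consider a pair which is not listed in (3). We show that it is obstructed.

If its root system is not reduced, it has a Levi subpair of type $BC_2$. Each
such pair in (\ref{ranktwo}) contains $\fsu(2,3)$, because
$\fsp(2,q)\supset\fsu(2,q)$ and
$\fe_{6(-14)}\supset\fso^*(10)\supset\fsu(2,3)$ \cite{Be}.

If its root system is reduced but not simply laced, it contains a subdiagram of
type $B_3$ or $C_3$. A real semisimple Lie algebra with reduced restricted root
system has a split subalgebra with that same root system
\cite[Th\'eor\`eme 7.2]{BT}. So we are reduced to $\fso(3,4)$ or $\fsp_6(\RR)$.

In the simply laced case there are three possibilities. The pair is split and
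its diagram contains $A_6$ or $D_5$, or it is complex and its diagram contains
$A_4$ or $D_4$, or it is $\fsl_n(\HH)$ with $n\ge4$. These cases are covered by
the last five columns of the table.
\end{proof}

\noindent{\it Remark.} For the pairs which appear in Theorem \ref{B} but not in
Theorem \ref{A}, we do not claim that the scheme $\Ab$ is reduced.

\section{Which varieties of reductions are smooth}

In Theorem \ref{A}, the implications $(1)\Rightarrow(2)\Rightarrow(3)$ are
obvious. The implication $(4)\Rightarrow(1)$ is trivial in rank one, and is
Proposition \ref{five} for $\fsl_n(\RR)$. For the three other pairs it is
\cite[Proposition 3.1 and Theorem 3.11]{IM1}, where smoothness is proved by
bounding the Zariski tangent space of $\Ab$. It remains to prove that
$(3)\Rightarrow(4)$.

\subsection{Smoothness passes to fixed subalgebras}

\begin{lemm}\label{invol}
Let $\sigma$ be an involution of $\fg$ which commutes with $\theta$ and is the
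identity on a Cartan subspace $\fa$. Let $Y'$ be the variety of reductions of
$\fg^\sigma$. If $\tilde Y$ is smooth, then so is $\tilde Y'$.
\end{lemm}

\begin{proof}
The involution acts on $\tilde Y$, and its fixed locus is smooth. Identify the
open orbit $K\fa$ with its preimage in $\tilde Y$, and let $F$ be the component
of the fixed locus through $\fa$. Evaluation at a regular element $x\in\fa$ is a
$\sigma$-equivariant map
$$T_\fa Y\subset\Hom(\fa,\fp/\fa)\longrightarrow\fp/\fa.$$
It is onto because $\fp=\fa\op[\fk,x]$, hence it is an isomorphism. Thus
$\dim F=\dim\fp^\sigma-r=\dim Y'$. On the other hand $F$ contains the open orbit
of $Y'$, which is therefore dense in $F$. So $F\to Y'$ is finite and birational,
and $F\simeq\tilde Y'$.
\end{proof}

\begin{coro}\label{sub}
If $\tilde Y$ is smooth, the same is true for every irreducible factor of every
Levi subpair.
\end{coro}

\begin{proof}
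The Levi subpair can be defined by an element $s\in\fa$ such that $\ad(s)$ has
integer eigenvalues. Let $\fg(j)$ be the sum of the eigenspaces with eigenvalue
in $2^j\ZZ$. Then $\exp(2^{-j}\pi i\,\ad(s))$ restricts to an automorphism of
$\fg(j)$ of order at most two. It commutes with $\theta$, and its fixed
subalgebra is $\fg(j+1)$. Since $\fg(j)=\fg^s$ for large $j$, we conclude by
applying Lemma \ref{invol} repeatedly.
\end{proof}

\subsection{Five minimal singular pairs}

\begin{prop}\label{bg}
For $\fso(2,3)$ and $\fg_{2(2)}$, the variety $Y$ is normal and singular.
\end{prop}

\begin{proof}
These pairs are split. By a theorem of Panyushev \cite[Theorem 3.2, \S3.5 and
Corollary 4.4]{P1}, the subscheme $\{[u,v]=0\}$ of $\fp\times\fp$ is a reduced,
irreducible and normal complete intersection, of codimension $\dim\fk$. Its open
subset of independent pairs is a principal $GL_2$-bundle over $\Ab$. So $\Ab=Y$
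is normal, and it is smooth at $\la u,v\ra$ if and only if the differential
$(\xi,\eta)\mapsto[\xi,v]+[u,\eta]$ maps onto $\fk$. By invariance of the
Killing form, this means that no nonzero element of $\fk$ commutes with both
$u$ and $v$.

Now $\fp=S^dA\ot B$ for two planes $A$ and $B$. In the first case $d=2$ and
$\fk=\fsl(A)\op\fso(B)$. In the second case $d=3$ and $\fk=\fsl(A)\op\fsl(B)$.
Let $e\in A$ be a highest weight vector. The plane $e^d\ot B$ is abelian, because
$2d$ is not a weight of $\fsl(A)$ in $\fk$. It is killed by the positive root
vector of $\fsl(A)$, so it is a singular point.
\end{proof}

For the three other pairs we use a criterion which requires no information on
normality. Suppose that, for some one-parameter subgroup, $\fp_{>0}$ has
dimension $r$. The graphs of the linear maps $\phi:\fp_{>0}\to\fp_{\le0}$ form
an affine chart $\Omega$ of the Grassmannian. Let $\phi_1$ be the component of
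$\phi$ in $\Hom(\fp_1,\fp_0)$, and let $M$ be the linear span of the $\phi_1$,
for $\phi\in Y\cap\Omega$.

\begin{lemm}\label{cone}
If $\tilde Y$ is smooth, then $\dim M\le\dim Y$.
\end{lemm}

\begin{proof}
We may assume that $Y\cap\Omega$ is not empty. Its coordinate ring $R$ is a non
negatively graded domain, with $R_0=\CC$ and $R_1=M^*$. The integral closure
$\tilde R$ is again non negatively graded, with $\tilde R_0=\CC$. If
$\fm=\tilde R_{>0}$, then $M^*\subset\tilde R_1$ injects into $\fm/\fm^2$.
\end{proof}

\begin{prop}\label{three}
For $\fsl_4(\CC)$, $\fsl_6(\RR)$ and $\fso(4,4)$, the variety $\tilde Y$ is
singular.
\end{prop}

In the first two cases the chart $\Omega$ is the one studied in \cite{IM2} and
\cite{RS}, where the singularity of $Y$ is described precisely.

\begin{proof}
The space $M$ is stable under the automorphisms of the pair which preserve the
grading. So it suffices to find a single Cartan subspace in $\Omega$ such that
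$\phi_1$ generates a large module.

For $\fsl_4(\CC)$, let $V=\CC[u,v]/(u^2-1,v^2-1)$. Grade $\fp=\fsl(V)$ so that
$\fp_1=\Hom(\CC1,W)\simeq W$, where $W=\la u,v,uv\ra$. The multiplications by
elements of $W$ form a Cartan subspace in $\Omega$, and $\phi_1$ is the
projection to $W$ of the product $W\ot W\to V$. This is a nonzero tensor of
$S^2W^*\ot W$ with zero contraction. Such tensors form an irreducible
$SL(W)$-module, so $\dim M\ge15>12=\dim Y$.

For $\fsl_6(\RR)$, let $V=\CC[t]/(t^6-1)$, and let $(f,g)$ be the coefficient of
$t^3$ in $fg$. Give weights $-1,0,1$ to $\CC1$, $W=\la t,t^2,t^4,t^5\ra$ and
$\CC t^3$. Then $\fp_2\simeq\CC$, $\fp_1\simeq W$ and $\fp_0\simeq S^2W$. The
multiplications by $t,\dots,t^5$ span a Cartan subspace in $\Omega$, and
$\phi_1$ is the symmetric trilinear form $(ww',w'')$ on $W$. The corresponding
cubic does not vanish at the isotropic vector $t$, so its harmonic part is not
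zero. The harmonic cubics form an irreducible $SO(W)$-module, so
$\dim M\ge16>15=\dim Y$.

For $\fso(4,4)$, write $\fp=V\ot W$ and $V=\CC v\op E\op\CC v'$, with weights
$1,0,-1$. Choose an orthonormal basis $f_i$ of $W$, and an orthogonal basis of
$V$ of the form $e_i=v+\epsilon_i+c_iv'$, with $\epsilon_i\in E$. The Cartan
subspace $\la e_i\ot f_i\ra$ lies in $\Omega$, and
$\phi_1=\sum\epsilon_i\ot f_i^2\in E\ot S^2W$. The $\epsilon_i$ span $E$, so they
are not all equal, and $\phi_1$ has a nonzero component in the traceless part
$E\ot S^2_0W$. This is an irreducible module over $O(E)\times SO(W)$, so
$\dim M\ge18>12=\dim Y$.
\end{proof}

\subsection{The classification}

\begin{proof}[End of the proof of Theorem \ref{A}]
Consider the following inclusions, where $q\ge3$:
\begin{gather*}
\fsp(2,q)\supset\fsu(2,q)\supset\fso(2,q)\supset\fso(2,3),\qquad
\fsp(2,2)\supset\fsu(2,2)=\fso(2,4),\\
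\fe_{6(-14)}\supset\fso(2,8),\qquad\fso^*(10)\supset\fso^*(8)=\fso(2,6),\\
\fso_5(\CC)\supset\fso(2,3),\qquad\fg_2(\CC)\supset\fg_{2(2)},\qquad
\fsl_4(\HH)\supset\fsl_4(\CC).
\end{gather*}
In each of them the smaller algebra is, up to a center and compact factors, the
fixed subalgebra of an involution of the larger one \cite{Be}. This involution
commutes with some Cartan involution. The two algebras have the same real rank,
so Lemma \ref{invol} applies. By Propositions \ref{bg} and \ref{three}, the
variety $\tilde Y$ is singular for all the pairs in (\ref{ranktwo}), and for
$\fsl_4(\HH)$.

Now let $\tilde Y$ be smooth and $r\ge2$. By Corollary \ref{sub}, every connected
subdiagram of rank two has type $A_2$, so the root system has type $A$, $D$ or
$E$. If $r=2$ we get the four Severi pairs. If $r\ge3$ the diagram contains
$A_3$. As $\fsl_4(\CC)$ and $\fsl_4(\HH)$ are excluded, the pair is split. As
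$\fso(4,4)$ and $\fsl_6(\RR)$ are excluded, its diagram contains neither $D_4$
nor $A_5$. So it is $A_3$ or $A_4$.
\end{proof}

Thus the other conclusions of \cite{IM1} hold whenever smoothness does.

\begin{coro}
If the variety of reductions of an irreducible pair has smooth normalization,
it is a Fano manifold of Picard number one, a scheme-theoretic linear section
of the Grassmannian, and a compactification of an affine space.
\end{coro}

\begin{proof}
By Theorem \ref{A} and \cite{IM1}, we only need to consider $\fsl_4(\RR)$ and
$\fsl_5(\RR)$. The first property is then proved in \cite{JRS}. In the notation
of {\bf\ref{sym}}, we have $U_2=\fp_{>0}$ for the subgroup which rescales
$x,\bx$. The ring of $Y\cap\Omega$ is regular and non negatively graded, with
$\CC$ in degree zero. So it is a polynomial ring.
\end{proof}

\section{The case of quadrics in five variables}

The degrees of the varieties $Y_a$ are computed in \cite{IM1}, and for
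$\fsl_4(\RR)$ the degree is $362$ \cite{JRS}. By Theorem \ref{A}, only one smooth
case is missing.

\begin{theo}\label{C}
The variety of reductions of $\fsl_5(\RR)$ is a tenfold of degree $710\,428$ in
$G(4,14)$. Its odd Betti numbers vanish, and its even Betti numbers are
$$1,\ 1,\ 2,\ 4,\ 5,\ 6,\ 5,\ 4,\ 2,\ 1,\ 1.$$
\end{theo}

\begin{proof}
We keep the notation of {\bf\ref{sym}}. Let $T$ be the maximal torus of $SO(V)$
which acts on $x$ and $y$ with weights $(1,0)$ and $(0,1)$. The nonzero weights
of $\fp$ have multiplicity one. So a $T$-fixed point $U\in Y$ is spanned by its
part of weight zero and by monomials.

Suppose first that the part of weight zero vanishes. Among the monomials of
nonzero weight, no two of those divisible by $z$ commute. Up to the Weyl group,
the commuting triples among the others are $\{x^2,xy,y^2\}$ and
$\{x^2,xy,x\by\}$, and there is no commuting quadruple. Moreover $xz$ commutes
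with a monomial prime to $z$ if and only if that monomial is prime to $\bx$.
Hence $U$ is conjugate to $U_1$ or $U_2$. The weights of the tangent space are
read from the parameters found in the proof of Proposition \ref{five}.

Otherwise, apply Corollary \ref{levi} to a general element $s\in U$ of weight
zero. Its eigenspaces give a $T$-stable orthogonal decomposition
$V=\bigoplus V_i$. Then $U$ is determined by fixed points $U^{(i)}$, without
zero weight, in the varieties of reductions $Y(V_i)$. We have
$$T_UY=\bigoplus_iT_{U^{(i)}}Y(V_i)\ \op\ \bigoplus_{i<j}V_i\ot V_j.$$
Indeed, the tangent vectors of the first sum vanish on $s$. The second sum comes
from the action of $\fk$, and evaluation at $s$ is injective on it. The
dimensions add up to ten. For $\dim V_i=2$, the cotangent weight at
$\la x^2\ra$ is $(4,0)$. For $\dim V_i=3$, part {\sl a} of the proof of
Proposition \ref{five} gives $F\in\la z^3,z^2\bx,z\bx^2\ra$ at $\la x^2,xz\ra$,
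hence the cotangent weights $(1,0),(2,0),(3,0)$. The case $\dim V_i=4$ is treated
in that same proof.

We obtain $32$ fixed points, in six orbits of the Weyl group. The table gives a
representative $U$ of each orbit, the size of the orbit, the weight $\mu$ of
$\det U$, and the weights $w_1,\dots,w_{10}$ of $T_U^*Y$. Exponents denote
multiplicities, and signs are independent.
{\small
$$\begin{array}{lccl}
U & \# & \mu & w_1,\dots,w_{10}\\ \hline
\la x\bx,y\by,x^2,y^2\ra & 4 & (2,2) &
(4,0),(0,4),(\pm1,\pm1),(\pm1,0),(0,\pm1)\\
\la z^2,x^2,xy,y^2\ra & 4 & (3,3) &
(1,1)^2,(2,0),(0,2),(3,-1),(-1,3),(\pm1,0),(0,\pm1)\\
\la z^2,x^2,xy,x\by\ra & 4 & (4,0) &
(1,\pm1),(1,\pm3),(2,\pm2),(\pm1,0),(0,\pm1)\\
\la y\by,y^2,x^2,xz\ra & 8 & (3,2) &
(1,0),(2,0),(3,0),(0,4),(\pm1,\pm1),(0,\pm1)\\
\la x^2,xy,x\by,xz\ra & 4 & (5,0) &
(1,0)^2,(1,\pm1)^2,(1,\pm2),(1,\pm3)\\
\la x^2,xy,y^2,xz\ra & 8 & (4,3) &
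(1,-1),(1,0)^2,(0,1),(2,-1),(2,0),(1,1)^2,(0,2),(-1,3)
\end{array}$$}

By \cite{BB}, the odd cohomology vanishes, and $b_{2k}$ is the number of fixed
points at which exactly $k$ weights are positive on a general one-parameter
subgroup. This gives the Betti numbers.

By Bott's formula \cite{ES}, the degree is the sum of
$\mu^{10}/(w_1\cdots w_{10})$ over the fixed points. Evaluate a weight $(p,q)$
as $2p+3q$, so that no denominator vanishes. The contributions of the six
orbits, multiplied by $34\,650$, are
$$\begin{array}{rrr}
8\,020\,832\,512, & 88\,099\,413\,075, & -44\,413\,222\,912,\\
-106\,819\,367\,809, & 942\,539\,062\,500, & -862\,810\,387\,166.
\end{array}$$
Their sum is $24\,616\,330\,200=34\,650\times710\,428$.
\end{proof}

\noindent{\it Remark.} Deleting the weights $(\pm1,0),(0,\pm1)$ from the first
three rows gives the data of the twelve fixed points for $\fsl_4(\RR)$. Bott's
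formula then returns $362$, in agreement with \cite{JRS}.

\end{document}
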